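\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Cl}{\mathcal{C}\ell}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{The Clifford beam problem: Complete integrability and scattering of multi-component Camassa--Holm peakons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
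A string whose density is a vector in a Clifford algebra with $d$ generators gives rise to a $d$-component Camassa--Holm equation. We prove that its $N$-peakon system, reduced by its orthogonal symmetry, is Liouville integrable for every $N$, every $d$ and every signature. In Minkowski signature, which includes the Euler--Bernoulli beam, we find the long-time behaviour of all solutions with future timelike masses. The peaks separate at a linear rate, and the masses approach, exponentially fast, the linear factors of a Clifford-valued polynomial. The scattering map is a composition of explicit two-body exchanges. For $N,d\ge2$ and almost all data, every amplitude keeps oscillating quasi-periodically. The number of frequencies is at most $\lfloor N/2\rfloor$ for $d=2$, at most $N-1$ for $d=3$, and at most $\lfloor N^2/4\rfloor$ in general. Long-range energy exchange had been established for $N=d=2$.
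\end{abstract}

\section{Introduction}

The small vibrations of an Euler--Bernoulli beam with mass density $m$ and flexural rigidity $1/n$ are governed by
\begin{equation}
D_x^2\big(n^{-1}D_x^2\varphi\big)=\lambda^2m\varphi,\qquad -1<x<1 .
\end{equation}
Its second-order relative, the inhomogeneous string, is the spectral problem behind the Camassa--Holm (CH) equation \cite{CH}. That link gives a full account of CH peakons: they form a completely integrable system, and positive peakons end up as free particles with constant amplitudes \cite{BSS}.

Beals and Szmigielski wrote the beam as a string with a $2\times2$ density and obtained a two-component CH equation \cite{BS1}, equivalent to a system of Geng and Wang \cite{GW}. In \cite{BS2} they let the density $M$ take values in a real $d$-dimensional space $W$ with a non-degenerate symmetric form $(\,,)$, embedded in the Clifford algebra $\Cl(W)$. Fix $e\in W$ with $(e,e)=1$, and let $P_V$ be the orthogonal projection on $V=e^\perp$. (The case $(e,e)=-1$ reduces to this one on changing the signs of the form and of time.) On the real line, the string
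\begin{equation}\label{eq:string}
D_x^2\Phi=(1+\lambda M)\Phi
\end{equation}
has the isospectral deformation
\begin{equation}
M_t=(uM)_x+u_xM+(v,M)e-(M,e)v,\quad u_{xx}-4u=2(M,e),\quad v_x=-2P_VM,
\end{equation}
where $u(\pm\infty)=0$ and $v(+\infty)=-v(-\infty)$. Peakons correspond to $M=\sum_{j=1}^NM_j\delta_{x_j}$ with $x_1<\dots<x_N$. We write
\[
p_j=(M_j,e),\qquad s_{jk}=\sgn(j-k),\qquad E_{jk}=e^{-2|x_j-x_k|},
\]
and call the $M_j$ masses and the $p_j$ amplitudes. Then $u=-\frac12\sum p_je^{-2|x-x_j|}$, and the equations of motion are \cite[Section 5.1]{BS2}
\begin{equation}\label{eq:peakons}
\dot x_j=\frac12\sum_kp_kE_{jk},\qquad
\dot M_j=\sum_ks_{jk}\big(p_kE_{jk}M_j+p_jM_k-(M_j,M_k)e\big).
\end{equation}

The paper \cite{BS2} gives a Lax equation for this system. For $N=d=2$ in Minkowski signature it reports numerical evidence that distant peaks continue to exchange energy. Karlson and Szmigielski \cite{KS} proved this and described the limiting orbit by elliptic functions. For $d=2$ and any $N$, they also exhibited $\lceil 3N/2\rceil$ constants of motion and excluded collisions of positive peakons. Hone, Novikov and Szmigielski \cite{HNS} related the PDE to Hamiltonian operators of Olver and Sokolov \cite{OS}, proved Liouville integrability for its travelling waves when $d=2$, and studied peakons in the Hunter--Saxton limit. To our knowledge, these are the strongest results in the literature on this system.

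Here we treat all $N$ and all $d$. We construct a Poisson bracket for \eqref{eq:peakons} and prove complete integrability modulo $O(V)$ in every signature (Theorem~\ref{thm:liouville}). In Minkowski signature we compute the asymptotic states of every solution with future timelike masses by factoring a polynomial (Theorem~\ref{thm:scattering}). We then determine the scattering map (Corollary~\ref{cor:recut}) and show that the exchange of energy is persistent and quasi-periodic for almost all data (Theorem~\ref{thm:qp}).

\section{The discrete Clifford string}

For $a\in\Cl(W)$, let $a_{(k)}$ be its component in the space $\Cl_k$ of elements of degree $k$, and let $\av a=a_{(0)}$. The form $\av{ab}$ is symmetric and non-degenerate, and the $\Cl_k$ are mutually orthogonal. We write $\tilde a$ for the reversal of $a$, $\hat a$ for the automorphism equal to $-1$ on $W$, and $\bar a$ for their composition.

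A \emph{paravector} is an element of $\R\oplus W$. If $y,y'$ are paravectors, then $y\bar y$ and $y'y+\bar y\bar y'$ are scalars. Hence $yy'y$ is a paravector, and so is $y^{-1}$ when it exists.

Put $z=\lambda/2$. Between the masses, a solution of \eqref{eq:string} has the form $ae^x+be^{-x}$. Across $x_j$ the column $(a,b)^T$ is multiplied by
\begin{equation}
T_j=1+zP_j,\qquad P_j=M_j\otimes\begin{bmatrix}1&e^{-2x_j}\\-e^{2x_j}&-1\end{bmatrix},\qquad P_j^2=0 .
\end{equation}
Let $T=T_N\cdots T_1$. The solution equal to $e^x$ for $x<x_1$ equals $A(z)e^x+T_{21}e^{-x}$ for $x>x_N$, where $A=T_{11}$. The $2\times2$ matrix in $P_j$ is the column $(1,-e^{2x_j})^T$ times the row $(1,e^{-2x_j})$. Multiplying out, as in \cite[Theorem 3.4]{KS}, we get
\begin{equation}\label{eq:A}
A(z)=1+\sum_{k=1}^Nz^k\sum_{j_1<\dots<j_k}\ \prod_{i=1}^{k-1}(1-E_{j_ij_{i+1}})\,M_{j_k}\cdots M_{j_1}.
\end{equation}

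\begin{lemma}\label{lem:A}
We have $A(-z)=\hat A(z)$. The product $\Delta(z)=A\bar A=\bar AA$ is a scalar polynomial, and $\tilde AyA$ is a paravector for every paravector $y$.
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{eq:A}. The others are polynomial identities in $z$, so it suffices to show that $A$ is a product of paravectors for small $z$. We use the recursion behind the continued fraction of \cite{BS2}.

Let $(a_j,b_j)^T=T_j\cdots T_1(1,0)^T$. Suppose that $b_{j-1}a_{j-1}^{-1}$ is a paravector, and put $y=1+e^{-2x_j}b_{j-1}a_{j-1}^{-1}$. Then
\[
a_j=(y^{-1}+zM_j)\,y\,a_{j-1},\qquad 1+e^{-2x_j}b_ja_j^{-1}=(y^{-1}+zM_j)^{-1}.
\]
Induction on $j$ finishes the proof.
\end{proof}

Put $q_j=E_{j,j+1}$, so that $E_{jk}=q_j\cdots q_{k-1}$ for $j<k$. In the variables $(q,M)$, both $A$ and the equations of motion are polynomial, and the set $q=0$ is invariant. On that set $A$ becomes
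\begin{equation}
\Pi_M(z)=(1+zM_N)\cdots(1+zM_1),
\end{equation}
and the equations of motion become
\begin{equation}\label{eq:chain}
\dot M_j=\sum_ks_{jk}\big(p_jM_k-(M_j,M_k)e\big).
\end{equation}
We call \eqref{eq:chain} the \emph{chain}; it is a vector relative of the dressing chain \cite{VS}. It describes infinitely distant peakons and preserves each $(M_j,M_j)$.

\section{Poisson structure}

\subsection{The bracket}

\begin{definition}
For $\alpha,\beta\in W$ set
\begin{equation}\label{eq:bracket}
\begin{gathered}
\{x_j,x_k\}=\tfrac14s_{jk}(1-E_{jk}),\qquad \{x_j,M_k\}=\tfrac12E_{jk}M_k,\\
\{(M_j,\alpha),(M_k,\beta)\}=s_{jk}\big[E_{jk}(M_j,\alpha)(M_k,\beta)+(M_j,\beta)(M_k,\alpha)-(M_j,M_k)(\alpha,\beta)\big],
\end{gathered}
\end{equation}
and extend to a skew-symmetric biderivation.
\end{definition}

By inspection, \eqref{eq:peakons} is $\dot F=\{F,H\}$ with
\[
H=p_1+\dots+p_N .
\]
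For $d=1$, \eqref{eq:bracket} is the known quadratic bracket of CH peakons and satisfies the Jacobi identity; see \cite[Section 2]{AFR}, where the positions are $2x_j$.

We need a Lie-algebraic form of the bracket. On $\Cl(W)\otimes\mathrm{Mat}_2$ use the trace $\tau(a\otimes X)=\av a\tr X$, and put
\[
\mathfrak k=(\Cl_2\otimes1)\oplus(1\otimes\mathfrak{sl}_2),\qquad \mathfrak p=W\otimes\mathfrak{sl}_2 .
\]
These subspaces are orthogonal and non-degenerate for $\tau$. The space $\mathfrak k$ is a Lie algebra, and $[\mathfrak k,\mathfrak p]\subset\mathfrak p$. Also $[\mathfrak p,\mathfrak p]\subset\mathfrak k$, because
\[
[\alpha\otimes X,\beta\otimes Y]=(\alpha,\beta)[X,Y]+\tfrac12\tr(XY)[\alpha,\beta].
\]

Each $\kappa\in\mathfrak k$ defines a vector field $\kappa_j$ in the variables $(x_j,M_j)$ by $\kappa_jP_j=[\kappa,P_j]$. For $\kappa\in\Cl_2$ it is $M_j\mapsto[\kappa,M_j]$. Let $h=\mathrm{diag}(1,-1)$, and let $f^+,f^-$ be the upper and lower off-diagonal matrix units. Then
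\[
h_j=-\partial_j,\qquad f^\pm_j=e^{\pm2x_j}\big(\pm\tfrac12\partial_j-D_j\big),
\]
where $\partial_j=\partial/\partial x_j$ and $D_j$ is the Euler operator in $M_j$. For a function $F$, define $\xi_j^F\in\mathfrak k$ by $\tau(\kappa\xi_j^F)=\kappa_jF$, and put $\xi^F=\sum_j\xi_j^F$.

\begin{lemma}\label{lem:lie}
For all functions $F,G$,
\begin{equation}\label{eq:lie}
2\{F,G\}=\sum_{j,k}s_{jk}\tau(\xi_j^F\xi_k^G)-\tau(f^+\xi^F)\tau(f^-\xi^G)+\tau(f^-\xi^F)\tau(f^+\xi^G).
\end{equation}
\end{lemma}

\begin{proof}
The contribution of $\mathfrak{sl}_2$ to the right-hand side is
\begin{multline*}
\sum_{j,k}\big[\tfrac12s_{jk}\,h_jF\,h_kG+(s_{jk}-1)f_j^+F\,f_k^-G+(s_{jk}+1)f_j^-F\,f_k^+G\big]\\
=\sum_{j,k}\big[\tfrac12s_{jk}(1-E_{jk})\partial_jF\,\partial_kG+E_{jk}(\partial_jF\,D_kG-D_jF\,\partial_kG)+2s_{jk}E_{jk}D_jF\,D_kG\big].
\end{multline*}
For $\Cl_2$, take an orthogonal basis of $W$ with $e_a^2=\epsilon_a=\pm1$. For $a<b$ we have $\tau((e_ae_b)^2)=-2\epsilon_a\epsilon_b$ and $[e_ae_b,M]=2(M,e_b)e_a-2(M,e_a)e_b$. So for $F=(M_j,\alpha)$ and $G=(M_k,\beta)$ the contribution is
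\[
2s_{jk}\big[(M_j,\beta)(M_k,\alpha)-(M_j,M_k)(\alpha,\beta)\big].
\]
The two contributions add up to twice \eqref{eq:bracket}.
\end{proof}

\subsection{Reduction by the orthogonal group}

The system, the bracket and $H$ are invariant under $O(V)$. We call
\[
x_j,\qquad p_j,\qquad (M_j,M_k)
\]
the \emph{reduced variables}. They determine $u$. Once they are known, the components $P_VM_j$ follow from a linear differential equation.

The flow preserves the span of $e,M_1,\dots,M_N$. The brackets of the reduced variables are given by formulas that do not involve $d$. So if $d>N+1$ we replace $W$ by this span, which is non-degenerate for generic data, and we may assume $d\le N+1$.

Consider the configurations in which the $M_j$ are non-null and, together with $e$, span $W$. The group $O(V)$ acts freely on them, and its orbits are the level sets of the reduced variables. The quotient is a manifold $\mathcal R$. Omitting the positions gives the corresponding manifold $\mathcal R_0$ for the chain.

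\begin{definition}
Let $r(m)=\lfloor m/2\rfloor$ for $0\le m\le d$, and $r(m)=r(m-2)$ for $m>d$. Put
\begin{equation}\label{eq:g}
g=\sum_{m=1}^Nr(m),\qquad \ell=r(N+1).
\end{equation}
\end{definition}

Thus $g=\lfloor N/2\rfloor$ for $d=2$, $g=N-1$ for $d=3$, and $g=\lfloor N^2/4\rfloor$ for $d\ge N$. Since $r(m)+r(m+1)=\min(m,d-1)$,
\[
\dim\mathcal R=N(d+1)-\tbinom{d-1}2=2N+\sum_{m=1}^N\min(m,d-1)=2N+2g+\ell .
\]

Write $M_j=\rho_jn_j$ with $\rho_j>0$ and $(n_j,n_j)=\pm1$. For $0\le m\le N$ let $R_m=n_m\cdots n_1e$. Conjugation by $R_m$ acts on $W$ as $\pm O_m$, where $O_m$ is the product of the reflections in $n_m,\dots,n_1,e$. Let $\chi_m$ be the characteristic polynomial of $O_m$.

Below, ``generic'' means outside a proper analytic subset. An algebraic non-degeneracy condition that holds at one complex point holds at generic real points, so we may test such conditions over $\C$.

\begin{proposition}\label{prop:poisson}
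The bracket \eqref{eq:bracket} is a Poisson bracket on $\mathcal R$, of generic rank $2N+2g$. Its part in the variables $n_j$ is a Poisson bracket on $\mathcal R_0$. The latter has rank $2g$ wherever $\chi_N$ has simple roots, and this is the case generically.
\end{proposition}

\begin{proof}
In \eqref{eq:lie}, the fields from $\mathfrak{sl}_2$ move only $(x,\rho)$, and those from $\Cl_2$ move only $n$. So the bracket is a direct sum. The first summand is the bracket for $d=1$, which is Poisson. It is generically non-degenerate, since $\{x_j,\log\rho_k\}\to\frac12\delta_{jk}$ and $\{\log\rho_j,\log\rho_k\}\to0$ as $q\to0$.

The second summand is $\frac12\sum s_{jk}\tau(\eta_j^F\eta_k^G)$, where $\eta_j^F$ is the $\Cl_2$ component of $\xi_j^F$. This component is orthogonal to the bivectors that commute with $n_j$, so it anticommutes with $n_j$. In the same way, $\eta^F=\sum_j\eta_j^F$ anticommutes with $e$ when $F$ is $O(V)$-invariant.

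Put $\phi(a,b,c)=\av{[a,b]c}$. In the cyclic sum of $\{F_1,\{F_2,F_3\}\}$, the second derivatives combine into commutators of fields acting on the same $n_j$. The result is a constant multiple of
\[
\sum_{i,j,k}(s_{ij}s_{jk}+s_{jk}s_{ki}+s_{ki}s_{ij})\,\phi(\eta_i^{F_1},\eta_j^{F_2},\eta_k^{F_3})
=\sum_j\phi(\eta_j^{F_1},\eta_j^{F_2},\eta_j^{F_3})-\phi(\eta^{F_1},\eta^{F_2},\eta^{F_3}).
\]
Here the coefficient on the left is $0$ if $i=j=k$ and $-1$ otherwise. The form $\phi$ is invariant under conjugation, so it vanishes on three bivectors that anticommute with one non-null vector. Every term on the right is therefore zero, which proves the Jacobi identity.

We now compute the kernel of the second summand. A covector on the reduced space of the $n_j$ is a tuple of bivectors $\eta_j$ such that $\eta_j$ anticommutes with $n_j$ and $\sum\eta_j$ anticommutes with $e$. It lies in the kernel when its Hamiltonian vector is tangent to the $O(V)$-orbit. This means that there is a bivector $\omega$, commuting with $e$, such that $\omega+\sum_ks_{jk}\eta_k$ commutes with $n_j$ for every $j$. Such an $\omega$ is unique because the action is free.

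Make the invertible change of variables
\[
X_j=\omega+\sum_{k\le j}\eta_k-\sum_{k>j}\eta_k,\qquad 0\le j\le N.
\]
Taking sums and differences, we see that the conditions above are equivalent to
\[
X_j=n_jX_{j-1}n_j^{-1}\quad(1\le j\le N),\qquad X_0=eX_Ne .
\]
Hence the kernel is isomorphic to the centralizer of $O_N$ in $\mathfrak{so}(W)$.

If $O_N$ has simple eigenvalues, the dimension of its centralizer is the number of pairs of eigenvalues other than $\pm1$. As $\det O_N=(-1)^{N+1}$, this number is $r(N+1)=\ell$. The reduced space of the $n_j$ has dimension $2g+\ell$, so the rank is $2g$. Finally, $N+1\ge d$. By the Cartan--Dieudonn\'e theorem, every complex orthogonal map of determinant $(-1)^{N+1}$ is then conjugate to some $O_N$. So the eigenvalues are generically simple.
\end{proof}

\begin{remark}
For $d\le2$ the algebra $\Cl_2$ is abelian, so the Jacobi identity holds without reduction. In general the second summand is a fusion bracket in the sense of quasi-Poisson geometry \cite{AKM}. It is closely related to the Dubrovin--Ugaglia bracket on Stokes matrices \cite{U}.
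\end{remark}

\section{Time evolution and constants of motion}

The brackets of the coefficients of $A$ depend only on $A$.

\begin{proposition}\label{prop:AA}
Let $F=\av{A(z)Y}$ and $G=\av{A(\zeta)Y'}$, with constant $Y,Y'\in\Cl(W)$ and $z^2\ne\zeta^2$. Put $U=A(z)Y$, $\check U=YA(z)$, $U'=A(\zeta)Y'$ and $\check U'=Y'A(\zeta)$. Then
\begin{equation}\label{eq:AA}
\begin{split}
2\{F,G\}={}&\frac{z^2+\zeta^2}{2(z^2-\zeta^2)}\av{U_{(2)}U'_{(2)}-\check U_{(2)}\check U'_{(2)}}
+\frac{z\zeta}{z^2-\zeta^2}\av{U_{(1)}U'_{(1)}-\check U_{(1)}\check U'_{(1)}}\\
&-\tfrac12\av{U_{(2)}\check U'_{(2)}-\check U_{(2)}U'_{(2)}} .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $\pi=\frac12(1+h)$, so that $F=\tau(TY\pi)$, and put
\[
Z_j=T_j\cdots T_1\,Y\pi\,T_N\cdots T_{j+1}.
\]
Let $K_j$ and $Q_j$ be the orthogonal projections of $Z_j$ on $\mathfrak k$ and $\mathfrak p$. Primes refer to $G$. For any sequence write $\delta Z_j=Z_j-Z_{j-1}$ and $Z_j^\circ=\frac12(Z_j+Z_{j-1})$.

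Since $\kappa_jT_j=[\kappa,T_j]$, we have $\kappa_jF=\tau(\kappa\,\delta Z_j)$, and so $\xi_j^F=\delta K_j$. Next, $T_j^{-1}=1-zP_j$. Adding the relations $Z_jT_j=T_jZ_{j-1}$ and $T_j^{-1}Z_j=Z_{j-1}T_j^{-1}$ gives $\delta Z_j=z[P_j,Z_j^\circ]$. The map $[P_j,\cdot]$ is skew for $\tau$ and interchanges $\mathfrak k$ and $\mathfrak p$. Hence
\[
\delta K_j=z[P_j,Q_j^\circ],\qquad \delta Q_j=z[P_j,K_j^\circ].
\]

Set $a_j=\tau([P_j,Q_j^\circ]K_j'^\circ)$ and $b_j=\tau(K_j^\circ[P_j,Q_j'^\circ])$. Then
\[
\delta\tau(K_jK_j')=za_j+\zeta b_j,\qquad \delta\tau(Q_jQ_j')=-zb_j-\zeta a_j,
\]
and therefore
\[
(z^2-\zeta^2)(za_j-\zeta b_j)=\delta\big[(z^2+\zeta^2)\tau(K_jK_j')+2z\zeta\,\tau(Q_jQ_j')\big].
\]
Now use $\sum_ks_{jk}\delta K_k'=2K_j'^\circ-K_0'-K_N'$ and antisymmetrize in $F$ and $G$. We obtain
\begin{align*}
\sum_{j,k}s_{jk}\tau(\delta K_j\,\delta K_k')
&=\sum_j(za_j-\zeta b_j)-\tau(K_NK_0'-K_0K_N')\\
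&=\frac{\big[(z^2+\zeta^2)\tau(K_jK_j')+2z\zeta\,\tau(Q_jQ_j')\big]_{j=0}^{j=N}}{z^2-\zeta^2}-\tau(K_NK_0'-K_0K_N').
\end{align*}

At the ends, $Z_N=U\pi+T_{21}Yf^-$ and $Z_0=\check U\pi+YT_{12}f^+$. Thus, for some scalars $\beta_\pm$ and vectors $w_\pm$,
\begin{align*}
K_N&=\tfrac12U_{(2)}+\tfrac12Fh+\beta_-f^-,& Q_N&=\tfrac12U_{(1)}h+w_-f^-,\\
K_0&=\tfrac12\check U_{(2)}+\tfrac12Fh+\beta_+f^+,& Q_0&=\tfrac12\check U_{(1)}h+w_+f^+ .
\end{align*}
On substitution, the terms containing $FG$ cancel and the $w_\pm$ do not contribute. The result is the right-hand side of \eqref{eq:AA} minus $\beta_-\beta_+'-\beta_+\beta_-'$. Since $\xi^F=K_N-K_0$, the last two terms of \eqref{eq:lie} add up to exactly $\beta_-\beta_+'-\beta_+\beta_-'$.
\end{proof}

As a first consequence we recover the Lax equation of \cite[Section 4]{BS2}.

\begin{corollary}\label{cor:lax}
Let $v_+=-P_V\sum_jM_j$. Along \eqref{eq:peakons},
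\begin{equation}\label{eq:lax}
\dot A=\frac1{2z}[e,A]+\frac12(ev_+A+Aev_+).
\end{equation}
Along the chain, $\Pi_M$ satisfies the same equation.
\end{corollary}

\begin{proof}
Take $Y'=e$ in \eqref{eq:AA}. Modulo $\zeta^2$ we have
\[
G=\zeta H,\qquad U'_{(1)}=\check U'_{(1)}=e,\qquad U'_{(2)}=-\check U'_{(2)}=\zeta ev_+ .
\]
The coefficient of $\zeta$ is \eqref{eq:lax} paired with the arbitrary element $Y$. The identity is polynomial in $(q,M)$, so it persists at $q=0$.
\end{proof}

Since $\sum M_j$ is the coefficient of $z$ in $A$, \eqref{eq:lax} is a closed system of ordinary differential equations for the coefficients of $A$.

Put $S(z)=A(z)e$. By the \emph{spectral invariants} we mean the coefficients of the polynomials $\Delta(z)$ and $\av{S(z)^k}$, $k\ge1$. They are $O(V)$-invariant. The Hamiltonian $H$ is one of them, being the coefficient of $z$ in $\av{S(z)}$.

\begin{theorem}[Liouville integrability]\label{thm:liouville}
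Let $N$, $d$ and the signature be arbitrary. On the Poisson manifold $\mathcal R$, of dimension $2N+2g+\ell$ and generic rank $2N+2g$, the spectral invariants commute, and exactly
\[
L=N+g+\ell
\]
of them are functionally independent. Hence the reduced $N$-peakon system is completely integrable.

The chain is completely integrable as well. On $\mathcal R_0$, of dimension $N+2g+\ell$ and generic rank $2g$, the spectral invariants restricted to $q=0$ commute, and exactly $L$ of them are independent.
\end{theorem}

\begin{proof}
\emph{Involution.} At a given point, the differential of $\av{S^k}$ is $\av{dA\,Y}$ with $Y=keS^{k-1}$. The differential of $\Delta$ has the same form with $Y=2\bar A$. In both cases $\check U=eUe$. Conjugation by $e$ is an involution that preserves degrees and scalar parts, so each of the three terms of \eqref{eq:AA} vanishes.

The $x$-derivatives of a polynomial in $(q,M)$ vanish at $q=0$, and so does $s_{jk}E_{jk}$. Hence the restricted invariants commute on $\mathcal R_0$.

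The number of independent commuting functions is at most the dimension minus half the rank. This bound equals $L$ on both manifolds. It remains to find one complex point with $q=0$ at which the differentials with respect to $M$ have rank at least $L$. We normalize $(n_j,n_j)=1$. At $q=0$ we have $\Delta=\prod(1-z^2\rho_j^2)$, which supplies $N$ independent functions of $\rho$ when the $\rho_j^2$ are distinct and nonzero. This settles $d=1$. For $d\ge2$ we need $g+\ell$ more functions, independent in $n$.

\emph{Reduction to partial products.} We use a degeneration to nested products, in the spirit of the bending flows of \cite{KM}. Take $\rho_j=\varepsilon^{2j}$ and $z_m=\varepsilon^{-2m-1}$. As $\varepsilon\to0$,
\[
S(z_m)\Big/\prod_{j\le m}(z_m\rho_j)\longrightarrow R_m
\]
as polynomials in $n$. Rank is lower semicontinuous. So it suffices to show that the functions $\av{R_m^k}$, for $1\le m\le N$ and $k\ge1$, have generic rank at least $g+\ell$.

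These functions are normalized traces of the powers of left multiplication by $R_m$, so they determine its eigenvalues. The eigenvalues of conjugation by $R_m$ are ratios of those. Hence the functions determine $\chi_1,\dots,\chi_N$ up to finitely many possibilities, and it suffices to bound the rank of $(\chi_1,\dots,\chi_N)$ from below.

The polynomial $\chi_m$ depends only on $n_1,\dots,n_m$, so the Jacobian is block triangular. Also $\sum_{m=1}^Nr(m+1)=g+\ell$. It is therefore enough to show that $\chi_m$ has generic rank at least $r(m+1)$ as a function of $n_m$. The complex unit quadric is irreducible, so one example for each $m$ suffices.

\emph{The example.} Let $m'=m$ if $m\le d$. Otherwise let $m'\in\{d-1,d\}$ have the parity of $m$. Then $r(m+1)=r(m'+1)$. Work in a Euclidean real form of $W\otimes\C$ containing $e$. Choose the product $O_{m-1}$ of $m$ reflections to consist of the following blocks:
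\begin{itemize}
\item rotations by distinct angles in $(0,\pi)$ in $\lfloor m'/2\rfloor$ orthogonal planes;
\item one further reflection, if $m'$ is odd;
\item the identity on the remaining $d-m'$ dimensions, if $m'<d$.
\end{itemize}
The other $m-m'$ reflections are chosen to cancel in pairs. There are $r(m'+1)+1$ blocks, with distinct angles $\theta_i\in[0,\pi]$.

Let $\omega_i$ be the squared length of the projection of $n_m$ on the $i$th block. Since $O_m-O_{m-1}$ has rank one,
\[
\frac{\chi_m(t)}{\chi_{m-1}(t)}=\big(n_m,(t+O_{m-1})(t-O_{m-1})^{-1}n_m\big)=\sum_i\omega_i\,\frac{t^2-1}{t^2-2t\cos\theta_i+1}.
\]
The rational functions on the right are linearly independent, and the $\omega_i$ fill the simplex $\sum\omega_i=1$. So the rank is $r(m'+1)$, as required.
\end{proof}

\begin{example}
For $d=2$ we get $L=\lceil3N/2\rceil$. This is the number of constants of motion found in \cite[Corollary 3.7]{KS}, and the theorem shows that they commute and are complete. For $N=2$ and $d\ge3$ we get $\dim\mathcal R=7$ and $L=4$. Besides $H$ and the two coefficients of $\Delta$, the leading coefficient of $\av{S^2}$ yields the invariant
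\[
(1-E_{12})^2\det\mathrm{Gram}(e,M_1,M_2),
\]
which vanishes identically when $d=2$.
\end{example}

\section{Asymptotic behaviour}

From now on the signature is $(+,-,\dots,-)$ and $d$ is arbitrary. The initial masses lie in the open future cone
\[
\mathcal C=\{M\in W:(M,M)>0,\ (M,e)>0\}.
\]
For $d=2$ this is the condition $m_j,n_j>0$ on the beam in \cite{BS2}. We call $\rho_j=(M_j,M_j)^{1/2}$ the length of $M_j$. Note that $\rho_j\le p_j$ and $(M_j,M_k)>0$.

\subsection{Separation of the peaks}

The next lemma extends \cite[Lemma 3.10 and Theorem 5.1]{KS}. Its second part follows Moser's argument for the Toda lattice \cite{Mo}.

\begin{lemma}\label{lem:global}
The solution exists for all $t\in\R$, the peaks never collide, and the $M_j$ stay in a compact subset of $\mathcal C$. As $t\to\pm\infty$, each $q_j$ tends to $0$ and each $\rho_j$ has a positive limit $\rho_j^\pm$. Moreover, $\Delta(z)=\prod_j\big(1-z^2(\rho_j^\pm)^2\big)$.
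\end{lemma}

\begin{proof}
While the $M_j$ lie in $\mathcal C$, we have $\rho_j\le p_j\le H$, so they are bounded. The leading coefficient of $\Delta$ shows that $\prod\rho_j\prod(1-q_j)$ is constant. Every factor is bounded above, so every factor is bounded away from zero. Also $0<\dot x_j\le H/2$. This proves the first sentence.

From \eqref{eq:peakons},
\begin{equation}\label{eq:rho}
\frac d{dt}\log\rho_j=\sum_{k<j}p_kE_{jk}-\sum_{k>j}p_kE_{jk}.
\end{equation}
The function $\log\rho_j$ is bounded, and the $p_k$ are bounded below. Taking $j=N,N-1,\dots,2$ in turn, we find that $E_{jk}\in L^1(\R)$ for all $k<j$. The $q_j$ have bounded derivatives, so they tend to $0$, and \eqref{eq:rho} shows that the $\rho_j$ converge. The formula for $\Delta$ follows by passing to the limit.
\end{proof}

\subsection{Factorization}

The following procedure adapts the standard way of splitting off linear factors of quaternionic and spinor polynomials; compare \cite{I,LSS}. Let $A$ be a Clifford-valued polynomial of degree at most $N$, and let $\rho=(\rho_1,\dots,\rho_N)$ be a list of positive numbers. Put
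\begin{equation}\label{eq:algorithm}
y=\tilde A(1/\rho_1)\,A(1/\rho_1),\qquad M_1=\rho_1\,y_{(1)}/\av y .
\end{equation}
Let $A_1$ be the polynomial quotient of $A(z)(1-zM_1)$ by $1-z^2\rho_1^2$. Repeat with $(A_1,\rho_2)$, and so on. This defines a rational map
\[
\Psi(A,\rho)=(M_1,\dots,M_N).
\]
We say that $\Psi$ is \emph{regular} at $(A,\rho)$ if the $N$ denominators $\av y$ are nonzero. This is an open condition.

\begin{lemma}\label{lem:factor}
\mbox{}
\begin{enumerate}
\item[(i)] Let $M\in\mathcal C^N$ have lengths $\rho$. Then $\Pi_M(z)\ne0$ for $z>0$. The map $\Psi$ is regular at $(\Pi_M,\rho)$, and $\Psi(\Pi_M,\rho)=M$.
\item[(ii)] Suppose that $A(0)=1$ and that $A$ has the properties in Lemma~\ref{lem:A}, with $\Delta=\prod(1-z^2\rho_j^2)$. If $\Psi$ is regular at $(A,\rho)$, then $M=\Psi(A,\rho)$ satisfies $A=\Pi_M$ and $(M_j,M_j)=\rho_j^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
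(i) Let $\mathcal D$ be the set of paravectors $a+b$ with $a>0$ and $b$ in the closure of $\mathcal C$. For $w\in\mathcal C$,
\[
(1+w)(a+b)(1+w)=\big[a(1+w^2)+2(w,b)\big]+\big[2aw+b+wbw\big].
\]
The map $b\mapsto wbw=2(w,b)w-w^2b$ is a positive multiple of an isometry fixing $w$, so it preserves $\mathcal C$. Hence the right-hand side lies in $\mathcal D$. If $w^2=1$, it equals $2(a+(w,b))(1+w)$.

Starting from $1\in\mathcal D$, apply this with $w=zM_N,\dots,zM_1$ in turn. We get $\tilde\Pi_M(z)\Pi_M(z)\in\mathcal D$ for $z>0$, so $\Pi_M(z)\neq0$. At $z=1/\rho_1$ this product is a positive multiple of $1+M_1/\rho_1$. So the first step returns $M_1$ and removes the factor $1+zM_1$. Induction gives (i).

(ii) Put $z_1=1/\rho_1$. The element $y$ in \eqref{eq:algorithm} is a paravector, and $\bar y=\bar A(z_1)\hat A(z_1)$. Since $\Delta(z_1)=0$, we get $A(z_1)\bar y=0$, and hence $y\bar y=0$. The second relation says that $M_1^2=\rho_1^2$. The first says that $A(z)(1-zM_1)$ vanishes at $z_1$. Applying the automorphism $a\mapsto\hat a$ shows that it also vanishes at $-z_1$.

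The division is therefore exact, and $A=A_1(1+zM_1)$. The polynomial $A_1=A(1+zM_1)^{-1}$ has degree at most $N-1$ and satisfies the hypotheses with $\rho_1$ omitted. After $N$ steps the constant $1$ remains.
\end{proof}

For $d=2$, the simplicity of the beam spectrum is a classical consequence of total positivity. For general $d$ we deduce it from the dynamics.

\begin{proposition}\label{prop:simple}
If all $M_j\in\mathcal C$, then $\Delta(z)=\prod_j(1-z^2\sigma_j^2)$ with $0<\sigma_1<\dots<\sigma_N$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:global}, we only need to exclude a multiple zero $z_0>0$. We first show that $A(z)^{-1}$ has only simple poles.

For small $z$, consider the solution $\psi$ of \eqref{eq:string} that equals $e^xA^{-1}$ for $x<x_1$. It equals $e^x+O(e^{-x})$ for $x>x_N$, so
\[
\psi(x)=e^x-z\sum_ke^{-|x-x_k|}M_k\psi(x_k),\qquad A^{-1}=1-z\sum_ke^{-x_k}M_k\psi(x_k).
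\]
Thus the column $(\psi(x_j))$ equals $(1+z\mathsf K\mathsf M)^{-1}(e^{x_j})$. Here $\mathsf K=(e^{-|x_j-x_k|})$ and $\mathsf M=\mathrm{diag}(M_j)$ act on $\Cl(W)^N$ by left multiplication.

Give $\Cl(W)$ the Euclidean inner product for which the monomials in an orthonormal basis containing $e$ are orthonormal. Left multiplication by $e$ is then symmetric, and left multiplication by a vector in $V$ is skew. So $eM_j=p_j+eP_VM_j$ is symmetric. It is positive definite, because $(eP_VM_j)^2=p_j^2-\rho_j^2<p_j^2$. Hence $\mathsf K\mathsf M=(\mathsf Ke)(e\mathsf M)$ is the product of a symmetric operator and a positive definite one, and so it is diagonalizable. The poles of $A^{-1}$ are therefore simple.

If $z_0>0$ were a multiple zero of $\Delta$, then $\bar A=\Delta A^{-1}$ would vanish at $z_0$. Since $\Delta$ is conserved, we would have $A(t,z_0)=0$ for all $t$. By Lemma~\ref{lem:global}, a sequence $t\to\infty$ would then give $\Pi_M(z_0)=0$ for some $M\in\mathcal C^N$. This contradicts Lemma~\ref{lem:factor}(i).
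\end{proof}

\subsection{Scattering}

\begin{theorem}[Asymptotic states]\label{thm:scattering}
Consider any solution of \eqref{eq:peakons} with initial masses in $\mathcal C$, and let
\[
0<\gamma<\min_j\frac{\sigma_{j+1}^2-\sigma_j^2}H .
\]
For every $t$ there are unique $M^+(t),M^-(t)\in\mathcal C^N$, with lengths $(\sigma_1,\dots,\sigma_N)$ and $(\sigma_N,\dots,\sigma_1)$ respectively, such that
\begin{equation}\label{eq:factorization}
A(t,z)=\big(1+zM_N^\pm(t)\big)\cdots\big(1+zM_1^\pm(t)\big).
\end{equation}
They are computed from $A(t,z)$ by \eqref{eq:algorithm}, and both solve the chain \eqref{eq:chain}. Put $p_j^\pm=(M_j^\pm,e)$. There are constants $x_j^\pm$ such that, as $t\to\pm\infty$,
\begin{gather*}
q_j(t)=O(e^{-\gamma|t|}),\qquad M_j(t)=M_j^\pm(t)+O(e^{-\gamma|t|}),\\
x_j(t)=x_j^\pm+\frac12\int_0^tp_j^\pm(s)\,ds+O(e^{-\gamma|t|}).
\end{gather*}
\end{theorem}

\begin{proof}
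The symmetry $(t,x_j,M_j)\mapsto(-t,-x_{N+1-j},M_{N+1-j})$ preserves the equations and replaces $A$ by $\tilde A$. So we only treat $t\to+\infty$.

\emph{Growth of the gaps.} Along the chain,
\[
\frac d{dt}(M_j,M_{j+1})=(p_{j+1}-p_j)(M_j,M_{j+1})+p_{j+1}\rho_j^2-p_j\rho_{j+1}^2 .
\]
In terms of $\Gamma_j=(M_j+M_{j+1})^2$, this reads
\begin{equation}\label{eq:Gamma}
\frac d{dt}\log\Gamma_j=p_{j+1}-p_j-(\rho_{j+1}^2-\rho_j^2)\frac{p_j+p_{j+1}}{\Gamma_j}.
\end{equation}
Along \eqref{eq:peakons} the same holds with an error $O(|q|)$, and $2\dot x_j=p_j+O(|q|)$. Hence
\begin{equation}\label{eq:gap}
\frac d{dt}\big[2(x_{j+1}-x_j)-\log\Gamma_j\big]=(\rho_{j+1}^2-\rho_j^2)\frac{p_j+p_{j+1}}{\Gamma_j}+O(|q|).
\end{equation}
(For $N=d=2$, an exact identity for the gap is given in \cite[Theorem 7.1]{KS}.)

By Lemma~\ref{lem:global}, $\log\Gamma_j$ is bounded. Since $\Gamma_j\le(p_j+p_{j+1})^2$, the fraction in \eqref{eq:gap} is at least $1/H$. The limits $\rho_j^+$ are distinct by Proposition~\ref{prop:simple}. If $\rho_{j+1}^+<\rho_j^+$, then \eqref{eq:gap} would make $x_{j+1}-x_j$ negative for large $t$. Therefore $\rho_j^+=\sigma_j$. Now \eqref{eq:gap} gives $q_j=O(e^{-\gamma t})$, and \eqref{eq:rho} gives $\rho_j=\sigma_j+O(e^{-\gamma t})$.

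\emph{Factorization for large $t$.} By \eqref{eq:A}, the pair $(A(t),\sigma)$ is within $O(e^{-\gamma t})$ of $(\Pi_{M(t)},\rho(t))$. By Lemmas~\ref{lem:global} and~\ref{lem:factor}(i), the latter stays in a compact set on which $\Psi$ is regular. So for large $t$ we may define $M^+(t)=\Psi(A(t),\sigma)$, and
\[
M^+(t)=M(t)+O(e^{-\gamma t}).
\]
In particular $M^+(t)\in\mathcal C^N$. Lemma~\ref{lem:factor}(ii) gives \eqref{eq:factorization} for these $t$.

\emph{Extension to all $t$.} Fix a large $t_0$ and solve the chain with data $M^+(t_0)$. The lengths and $H$ are conserved, so this solution is global and stays in $\mathcal C^N$. Its product $\Pi$ satisfies the closed equation \eqref{eq:lax} and agrees with $A$ at $t_0$. Hence it agrees with $A$ for all $t$. By Lemma~\ref{lem:factor}(i), a factorization in $\mathcal C^N$ with prescribed lengths is unique and is given by $\Psi$. So this solution is $M^+(t)$.

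Finally, integrating $2\dot x_j=p_j^++O(e^{-\gamma t})$ gives the formula for $x_j$.
\end{proof}

The passage from $M^-$ to $M^+$ splits into two-body steps. For $w,w'\in\mathcal C$, put $\Sigma=w+w'$ and define
\begin{equation}\label{eq:recut}
(w,w')\longmapsto(\Sigma w'\Sigma^{-1},\ \Sigma w\Sigma^{-1}).
\end{equation}
This is the Minkowski version of Adler's recutting of polygons \cite{Ad}. In the Euclidean plane, its description as a refactorization appears in \cite{I}.

\begin{corollary}\label{cor:recut}
The state $M^+(t)$ is obtained from $M^-(t)$ by $N(N-1)/2$ applications of \eqref{eq:recut} to neighbouring masses, in any order that reverses the list of lengths. Moreover, $\int_0^t(p_j^+-p_{N+1-j}^-)\,ds$ is bounded on $\R$.
\end{corollary}

\begin{proof}
The map \eqref{eq:recut} preserves $\mathcal C^2$, interchanges the two lengths, and preserves their vector sum $\Sigma$. It preserves the product $w'w$ because $\Sigma ww'=w'w\Sigma$. So it preserves $(1+zw')(1+zw)$, and the first claim follows from the uniqueness in Theorem~\ref{thm:scattering}.

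Each intermediate tuple solves the chain, by the extension argument in that theorem. We have
\[
\Sigma w'\Sigma^{-1}=w+\frac{w'^2-w^2}{\Sigma^2}\,\Sigma,
\]
so \eqref{eq:Gamma} says that
\[
\frac d{dt}\log\Sigma^2=(w',e)-(\Sigma w'\Sigma^{-1},e).
\]
Thus the amplitude attached to the length of $w'$ changes, at each step, by the derivative of a bounded function. The same holds for $w$, because $\Sigma$ is unchanged. Summing over the steps proves the second claim.
\end{proof}

\subsection{Quasi-periodic exchange of energy}

We call a family of functions \emph{quasi-periodic with at most $g$ frequencies} if it is obtained by evaluating smooth functions on a $g$-dimensional torus along one orbit of a linear flow.

\begin{theorem}[Persistent exchange]\label{thm:qp}
Let $N,d\ge2$, and let $g$ be given by \eqref{eq:g}. For Lebesgue almost all initial data with masses in $\mathcal C$, the following statements hold.
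\begin{enumerate}
\item[(i)] For each sign, the functions $p_j^\pm(t)$ and $(M_j^\pm(t),M_k^\pm(t))$ are quasi-periodic with at most $g$ frequencies.
\item[(ii)] None of the amplitudes $p_j(t)$ has a limit as $t\to+\infty$ or as $t\to-\infty$.
\item[(iii)] There are speeds $0<c_1<\dots<c_N$ such that $x_j(t)/t$ tends to $c_j$ as $t\to+\infty$, and to $c_{N+1-j}$ as $t\to-\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $d\le N+1$. Indeed, the statements concern the reduced variables only. For $d\geq N+1$, the map to the reduced variables is a submersion at almost every point, so it pulls null sets back to null sets.

\emph{Invariant tori of the chain.} By Theorem~\ref{thm:liouville}, we can choose $L$ independent spectral invariants $I=(I_1,\dots,I_L)$ of the chain. We include among them $H$ and the $N$ non-constant coefficients of $\Delta$, which are independent for $d\ge2$. The level sets of $I$ in $\mathcal C^N$ are then compact. The map $I$ is generically a submersion, so by Sard's theorem almost every $M\in\mathcal C^N$ lies on a regular level set. For almost every $M$, the polynomial $\chi_N$ also has simple roots. Fix an $M$ with both properties.

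At every point of its level set, $e$ and the masses span $W$. Suppose instead that they lie in a hyperplane $W'$. It is non-degenerate because it contains $e$. Reflection in $W'$ belongs to $O(V)$ and fixes the point, so the derivatives of $I$ normal to $W'$ vanish. By Theorem~\ref{thm:liouville}, the rank of $I$ is then at most the value of $L$ for dimension $d-1$. That value is smaller than $L$: lowering $d$ by one increases no $r(m)$ and decreases $r(d)$. This contradicts regularity.

So the level set projects to a compact $g$-dimensional submanifold of $\mathcal R_0$. Let $\Lambda$ be the component containing the image of $M$. The leading coefficient of $\av{S^k}$ is $\av{(M_N\cdots M_1e)^k}$. As in the proof of Theorem~\ref{thm:liouville}, the spectral invariants therefore determine $\chi_N$ up to finitely many possibilities. Hence the differentials of its coefficients lie in the span of the $dI_a$ generically, and by continuity at every regular point. So $\chi_N$ is constant on $\Lambda$.

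By Proposition~\ref{prop:poisson}, the bracket has corank $N+\ell$ all along $\Lambda$. The Hamiltonian fields of $I_1,\dots,I_L$ commute and are tangent to $\Lambda$. At each point they span a space of dimension at least $L-(N+\ell)=g$. Their flows therefore act transitively on the compact connected manifold $\Lambda$. As in the Liouville--Arnold theorem, $\Lambda$ is a torus and the flow of $H$ on it is linear.

Along the chain, $\dot p_j=\sum_ks_{jk}\big(p_jp_k-(M_j,M_k)\big)$. This is a nonzero polynomial when $N,d\ge2$. So for almost every $M$, no $p_j$ is constant on the orbit.

\emph{Transfer to the peakons.} The set of initial data is connected. The map $(x,M)\mapsto M^+(0)=\Psi(A,\sigma)$ is real analytic on it, because the $\sigma_j$ are distinct and $\Psi$ is regular. In the variables $(q,M)$, this map extends analytically to the points with $q=0$ and $\rho_1<\dots<\rho_N$, where it returns $M$. So it is a submersion at some initial data, and hence almost everywhere. It therefore pulls null sets back to null sets. The same holds for $M^-(0)$ by symmetry.

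This proves (i) and shows that, for almost all data, no $p_j^\pm$ is constant. A non-constant quasi-periodic function has no limit, so (ii) follows from Theorem~\ref{thm:scattering}.

Let $c_j$ be half the mean value of $p_j^+$. Then $c_j\ge\sigma_j/2>0$, and $x_j/t\to c_j$ as $t\to+\infty$. The $c_j$ increase strictly because the gaps grow linearly. By Corollary~\ref{cor:recut}, $p_j^-$ has the same mean value as $p_{N+1-j}^+$. This proves (iii).
\end{proof}

\begin{example}
We have $g=1$ for $N=2$ and every $d\ge2$, and also for $N=3$, $d=2$. So two peakons with any number of components generically settle into a periodic exchange, and so do three peakons of the Euler--Bernoulli beam. The case $N=d=2$ is the one observed in \cite{BS2} and proved in \cite{KS}.
\end{example}

\begin{remark}
Theorem~\ref{thm:scattering} holds for all data in the cone. Theorem~\ref{thm:qp} needs an exceptional set, since masses parallel to $e$ give ordinary CH peakons, whose amplitudes converge. We have not determined when the $g$ frequencies are rationally independent.
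\end{remark}

\end{document}
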